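# A short proof of the nonlinear Brascamp–Lieb inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the local nonlinear Brascamp–Lieb inequality for $C^2$ submersions, with the sharp constant $(1+\varepsilon)\mathrm{BL}(\mathbf L,\mathbf p)$, by a single change of variables. The proof is Barthe's transport argument for the linear inequality, with a quadratic term added to the potential. It needs neither induction on scales nor extremisers. It applies to all data with finite constant, and in particular to simple data.

## 1. Introduction

For $1\le j\le m$, let $L_j:\mathbb R^n\to\mathbb R^{n_j}$ be linear surjections and let $p_j\in[0,1]$. The Brascamp–Lieb constant $\mathrm{BL}(\mathbf L,\mathbf p)$ is the least $C\le\infty$ such that

$$
\int_{\mathbb R^n}\prod_j (f_j\circ L_j)^{p_j}\le C\prod_j\Big(\int_{\mathbb R^{n_j}}f_j\Big)^{p_j} \tag{1}
$$

for all nonnegative integrable $f_j$. Factors with $p_j=0$ play no role, so we assume throughout that all $p_j>0$.

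**Theorem 1.** *Suppose that $\mathrm{BL}(\mathbf L,\mathbf p)<\infty$. Let $B_j$ be $C^2$ submersions near $x_0\in\mathbb R^n$ with $dB_j(x_0)=L_j$. For every $\varepsilon>0$ there is a neighbourhood $U$ of $x_0$ such that*

$$
\int_U\prod_j(f_j\circ B_j)^{p_j}\le(1+\varepsilon)\,\mathrm{BL}(\mathbf L,\mathbf p)\prod_j\Big(\int_{\mathbb R^{n_j}}f_j\Big)^{p_j}
$$

*for all nonnegative integrable $f_j$.*

A datum is *simple* if $\mathbf p$ lies in the interior of the polytope of exponents for which the constant is finite. Theorem 1 therefore contains the main theorem of Bennett, Bez, Buschenhenke and Flock [4, Theorem 1.1], which is the same statement for simple data.

### Previous work

Nonlinear inequalities for data of Loomis–Whitney type were proved by Bennett, Carbery and Wright [9], Bejenaru, Herr and Tataru [2], Bennett and Bez [3], and Carbery, Hänninen and Valdimarsson [12]. For general data, Bennett, Bez, Flock and Lee [7] obtained a bound with an arbitrarily small Sobolev loss. Zhang [19] treated polynomial maps, with a constant depending on the degree.

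I know of three proofs of Theorem 1 that cover all simple data. Each is an induction on scales with summable losses.

- The proof in [4] iterates a nonlinear form of Ball's convolution inequality on classes of approximately locally constant functions. It uses the existence of Gaussian extremisers [8] and their smooth dependence on the datum [17].
- Bennett, Bez, Buschenhenke, Cowling and Flock [5] proved Theorem 1 for all data. They replace extremisers by near-extremisers of controlled eccentricity, which requires an effective version of Lieb's theorem [15].
- Duncan [13] adapted that argument to prove near-monotonicity under a heat flow. She deduces Theorem 1 with $\varepsilon$ equal to a power of the radius of $U$.

### What is new

Theorem 1 is due to [4, 5]; the contribution here is the proof.

Barthe [1] proves the linear inequality by transporting each $f_j$ with the gradient of a convex function $\varphi_j$. He then changes variables by the gradient of the convex function $\sum_j p_j\,\varphi_j\circ L_j$. For nonlinear maps this fails, because $\varphi_j\circ B_j$ need not be convex.

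The remedy is to transport to compactly supported densities. Then $|\nabla\varphi_j|\le R$, however rough or concentrated $f_j$ may be. It follows that

$$
\Phi(x)=\sum_j p_j\,\varphi_j(B_j(x))+\frac K2|x-x_0|^2
$$

is convex near $x_0$ for a constant $K$ *independent of the $f_j$*. On a ball of radius $r$, the added term moves $\nabla\Phi$ by at most $Kr$, which is negligible as $r\to0$. Semiconvexity plays a related role in transport proofs of geometric inequalities on submanifolds; see [10].

The resulting proof works at one scale, with one fixed tuple of Gaussians, and needs no quantitative error estimates. It does not use Ball's inequality, Lieb's theorem or the structure theory of [8, 17]. Even (1) is used only for Gaussians. The same computation gives an explicit bound on balls of any size (Proposition 5).

Section 2 records three known lemmas, and Section 3 proves the theorem. All three lemmas are proved in this paper. Beyond standard real analysis and linear algebra, the only result quoted without proof is Alexandrov's theorem on second derivatives of convex functions.

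The argument does use bounded second derivatives. It does not give the extension to $C^{1,\alpha}$ maps noted in a footnote of [4].

## 2. Three lemmas

We write $\nabla^2$ for the Hessian. The first lemma is a smoothed form of the Brenier–McCann theorem [11, 16]. A short proof is given in the appendix.

**Lemma 2.** *Let $f$ be a compactly supported probability density on $\mathbb R^d$. Let $g$ be a continuous probability density on the closed ball $\{|y|\le R\}\subset\mathbb R^d$. There are smooth convex functions $\varphi^k$ on $\mathbb R^d$, with $|\nabla\varphi^k|\le R$, such that*

$$
f\le\lim_{k\to\infty} g(\nabla\varphi^k)\det\nabla^2\varphi^k\qquad\text{almost everywhere.}
$$

The other two lemmas are linear algebra. For a tuple $\mathbf A=(A_j)$ of positive semidefinite $n_j\times n_j$ matrices, put

$$
M(\mathbf L,\mathbf A)=\sum_j p_jL_j^{T}A_jL_j,\qquad \Delta(\mathbf A)=\prod_j(\det A_j)^{p_j}.
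$$

Let $D(\mathbf L)$ be the infimum of $\det M(\mathbf L,\mathbf A)/\Delta(\mathbf A)$ over positive definite tuples. Then

$$
\det M(\mathbf L,\mathbf A)\ge D(\mathbf L)\,\Delta(\mathbf A) \tag{2}
$$

for all positive semidefinite tuples, since the right side vanishes if some $A_j$ is singular.

Taking $f_j(u)=e^{-\pi\langle A_ju,u\rangle}$ in (1), with $A_j$ positive definite, gives $\det M(\mathbf L,\mathbf A)^{-1/2}\le \mathrm{BL}(\mathbf L,\mathbf p)\,\Delta(\mathbf A)^{-1/2}$. Hence

$$
D(\mathbf L)\ge \mathrm{BL}(\mathbf L,\mathbf p)^{-2}. \tag{3}
$$

The next lemma, and the use of the Cauchy–Binet formula to prove it, come from Bennett, Bez, Cowling and Flock [6].

**Lemma 3.** *If $\mathbf L^k\to\mathbf L$, then $\liminf_k D(\mathbf L^k)\ge D(\mathbf L)$.*

*Proof.* Suppose not. After passing to a subsequence, there are $t\in(0,1)$ and positive definite tuples $\mathbf A^k$ with

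$$
\det M(\mathbf L^k,\mathbf A^k)<t\,D(\mathbf L)\,\Delta(\mathbf A^k).
$$

Diagonalise $A_j^k=\sum_i\lambda^k_{ji}\,e^k_{ji}(e^k_{ji})^T$. Pass to a further subsequence along which the orthonormal eigenbases converge, say $e^k_{ji}\to e_{ji}$. Put $\tilde A^k_j=\sum_i\lambda^k_{ji}\,e_{ji}e_{ji}^T$, so that $\Delta(\tilde{\mathbf A}^k)=\Delta(\mathbf A^k)$. The Cauchy–Binet formula gives

$$
\det M(\mathbf L^k,\mathbf A^k)=\sum_I w_I^k\,d_I^k,\qquad \det M(\mathbf L,\tilde{\mathbf A}^k)=\sum_I w_I^k\,d_I .
$$

Here $I$ runs over the $n$-element sets of pairs $(j,i)$, and

$$
w_I^k=\prod_{(j,i)\in I}p_j\lambda^k_{ji},\qquad d_I^k=\Big(\det\big[(L_j^k)^Te^k_{ji}\big]_{(j,i)\in I}\Big)^2,\qquad d_I=\lim_k d_I^k .
$$

There are finitely many $I$. So for large $k$ we have $d_I^k\ge t\,d_I$ for every $I$, this being trivial when $d_I=0$. By (2),

$$
\det M(\mathbf L^k,\mathbf A^k)\ge t\det M(\mathbf L,\tilde{\mathbf A}^k)\ge t\,D(\mathbf L)\,\Delta(\mathbf A^k),
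$$

a contradiction. ∎

For a positive definite matrix $S$, let $\gamma_S(y)=(\det S)^{-1/2}e^{-\pi\langle S^{-1}y,y\rangle}$. This is a probability density. The last lemma is the Gaussian computation in [1].

**Lemma 4.** *If the $A_j$ and $M=M(\mathbf L,\mathbf A)$ are positive definite, then for all $y_j\in\mathbb R^{n_j}$,*

$$
\prod_j\gamma_{A_j}(y_j)^{p_j}\le\Big(\frac{\det M}{\Delta(\mathbf A)}\Big)^{1/2}\gamma_M\Big(\sum_jp_jL_j^Ty_j\Big).
$$

*Proof.* Put $z=\sum_jp_jL_j^Ty_j$ and $w=M^{-1}z$. Expanding the squares gives

$$
0\le\sum_jp_j\big|A_j^{-1/2}y_j-A_j^{1/2}L_jw\big|^2=\sum_jp_j\langle A_j^{-1}y_j,y_j\rangle-2\langle z,w\rangle+\langle Mw,w\rangle .
$$

Thus $\sum_jp_j\langle A_j^{-1}y_j,y_j\rangle\ge\langle M^{-1}z,z\rangle$. Multiply by $-\pi$, exponentiate, and multiply by $\Delta(\mathbf A)^{-1/2}$. ∎

## 3. Proof of Theorem 1

Assume that $x_0=0$. Put $\theta=(1+\varepsilon)^{1/4}$ and $D_0=D(\mathbf L)$. By (3), $D_0>0$. Write $d\mathbf B(x)=(dB_j(x))_j$.

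### Step 1. The choice of $U$

Choose a positive definite tuple $\mathbf A$ such that $M=M(\mathbf L,\mathbf A)$ satisfies $\det M\le\theta^2D_0\,\Delta(\mathbf A)$. By (2), $M$ is positive definite.

Let $Y_j$ be the closed ball of radius $R$ about $0$ in $\mathbb R^{n_j}$, and let $Y=Y_1\times\dots\times Y_m$. Choose $R$ so large that the numbers $\mu_j=\int_{Y_j}\gamma_{A_j}$ satisfy $\prod_j\mu_j^{p_j}\ge1/\theta$. Then $g_j=\gamma_{A_j}/\mu_j$ is a continuous probability density on $Y_j$. Lemma 4 gives

$$
\prod_jg_j(y_j)^{p_j}\le\theta^2D_0^{1/2}\,\gamma_M\Big(\sum_jp_jL_j^Ty_j\Big)\qquad(y\in Y). \tag{4}
$$

Fix a closed ball $V$ about $0$, contained in an open set on which all the $B_j$ are $C^2$ submersions. Define

$$
c(x,y)=\sum_jp_j\langle B_j(x),y_j\rangle+\frac K2|x|^2\qquad(x\in V,\ y\in Y).
$$

Since $V\times Y$ is compact, we can choose $K$ so large that

$$
\nabla_x^2c(x,y)\ \text{ is positive definite on }V\times Y. \tag{5}
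$$

Whatever the value of $K$, we have $\nabla_xc(0,y)=\sum_jp_jL_j^Ty_j$. Also, $\log\gamma_M(\nabla_xc(x,y))$ is uniformly continuous on $V\times Y$. So by (4) there is an open ball $U\subset V$ about $0$ such that

$$
\prod_jg_j(y_j)^{p_j}\le\theta^3D_0^{1/2}\,\gamma_M\big(\nabla_xc(x,y)\big)\qquad(x\in U,\ y\in Y). \tag{6}
$$

By Lemma 3, we can shrink the ball $U$ so that also

$$
D(d\mathbf B(x))\ge D_0/\theta\qquad(x\in U). \tag{7}
$$

None of these choices involves the functions $f_j$.

### Step 2. The change of variables

Let $\varphi_j$ be any smooth convex functions on $\mathbb R^{n_j}$ with $|\nabla\varphi_j|\le R$. Put $F_j=g_j(\nabla\varphi_j)\det\nabla^2\varphi_j$. We claim that

$$
\int_U\prod_j(F_j\circ B_j)^{p_j}\le\theta^4D_0^{-1/2}. \tag{8}
$$

For $x\in U$, define

$$
\Phi(x)=\sum_jp_j\,\varphi_j(B_j(x))+\frac K2|x|^2,\qquad y_j(x)=(\nabla\varphi_j)(B_j(x)),\qquad H_j(x)=(\nabla^2\varphi_j)(B_j(x)).
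$$

Then $\Phi$ is $C^2$, the point $y(x)$ lies in $Y$, and each $H_j(x)$ is positive semidefinite. The chain rule gives

$$
\nabla\Phi(x)=(\nabla_xc)(x,y(x)),\qquad
\nabla^2\Phi(x)=M\big(d\mathbf B(x),\mathbf H(x)\big)+(\nabla_x^2c)(x,y(x)).
$$

The first term of the Hessian is positive semidefinite, and the second is positive definite by (5). So $\Phi$ is strictly convex on the ball $U$, and $\nabla\Phi$ is a $C^1$ diffeomorphism of $U$ onto its image.

The determinant is monotone on positive semidefinite matrices, so (2) also gives

$$
\det\nabla^2\Phi(x)\ge\det M\big(d\mathbf B(x),\mathbf H(x)\big)\ge D(d\mathbf B(x))\,\Delta(\mathbf H(x)). \tag{9}
$$

Combining (6), (7) and (9), we obtain

$$
\prod_jF_j(B_j(x))^{p_j}=\Delta(\mathbf H(x))\prod_jg_j(y_j(x))^{p_j}\le\theta^4D_0^{-1/2}\,\gamma_M(\nabla\Phi(x))\det\nabla^2\Phi(x).
$$

Integrate over $U$ and substitute $z=\nabla\Phi(x)$. Since $\int_{\nabla\Phi(U)}\gamma_M\le1$, this proves (8).

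### Step 3. General functions

Each $B_j$ is a submersion, so it is locally a coordinate projection composed with a diffeomorphism. Hence the preimage in $U$ of a null set is null.

Only the values of $f_j$ on the bounded set $B_j(U)$ affect the left side of the theorem. We may therefore assume that $f_j$ has compact support. If some $\int f_j$ vanishes, so does the left side. By homogeneity we may thus assume that $\int f_j=1$ for all $j$.

Apply Lemma 2 to each pair $f_j,g_j$. It gives functions $F_j^k$ of the form considered in Step 2, with $f_j\le\lim_kF_j^k$ almost everywhere. Then $f_j\circ B_j\le\lim_kF_j^k\circ B_j$ almost everywhere on $U$. By Fatou's lemma, (8) and (3),

$$
\int_U\prod_j(f_j\circ B_j)^{p_j}\le\theta^4D_0^{-1/2}\le(1+\varepsilon)\,\mathrm{BL}(\mathbf L,\mathbf p).
$$

This proves Theorem 1. ∎

## 4. An explicit bound

The authors of [4] and [5] remark that they do not know how to obtain even a finite constant in Theorem 1 without their full argument. Here a finite constant needs no Gaussians as targets and no smallness assumption. Let $\omega_d$ denote the volume of the unit ball in $\mathbb R^d$.

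**Proposition 5.** *Let $U\subset\mathbb R^n$ be an open ball of radius $r$. Let $B_j:U\to\mathbb R^{n_j}$ be $C^2$ submersions with $|dB_j(x)v|\le a_j|v|$ and $|d^2B_j(x)(v,v)|\le b_j|v|^2$ for all $x\in U$ and $v\in\mathbb R^n$. Then, for all nonnegative integrable $f_j$,*

$$
\int_U D(d\mathbf B(x))\prod_jf_j(B_j(x))^{p_j}\,dx\le\omega_n\Big(\sum_jp_j(a_j+rb_j)\Big)^n\prod_j\Big(\frac1{\omega_{n_j}}\int f_j\Big)^{p_j}.
$$

By (3), the weight $D(d\mathbf B(x))$ is at least $\mathrm{BL}(d\mathbf B(x),\mathbf p)^{-2}$.

*Proof.* Centre $U$ at $0$. In Step 2 take $R=1$, $g_j=1/\omega_{n_j}$ and any $K>\sum_jp_jb_j$. Then $\nabla_x^2c$ is positive definite on $U\times Y$, so $\nabla\Phi$ is injective and (9) holds. Moreover, $|\nabla\Phi|\le\sum_jp_ja_j+Kr$. Hence

$$
\Big(\prod_j\omega_{n_j}^{p_j}\Big)\int_UD(d\mathbf B)\prod_j(F_j\circ B_j)^{p_j}\le\int_U\det\nabla^2\Phi=|\nabla\Phi(U)|\le\omega_n\Big(\sum_jp_ja_j+Kr\Big)^n .
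$$

Pass to general $f_j$ as in Step 3, and let $K$ decrease to $\sum_jp_jb_j$. ∎

## Appendix. Proof of Lemma 2

This material is standard and is included for completeness. Part (a) is Gangbo's proof [14] of Brenier's theorem [11]. Part (b) is the easy half of McCann's Jacobian equation [16].

We use Alexandrov's theorem in the following form [18, Theorem 14.25]. *If $\varphi:\mathbb R^d\to\mathbb R$ is convex, then for almost every $u$ it is differentiable at $u$, and there is a positive semidefinite matrix $H(u)$ such that*

$$
\nabla\varphi(v)=\nabla\varphi(u)+H(u)(v-u)+o(|v-u|) \tag{10}
$$

*as $v\to u$ through points of differentiability.*

**(a) The transport map.** Let $X$ be the support of $f$, and let $Y=\{|y|\le R\}$. For $\psi\in C(Y)$ put

$$
\psi^*(u)=\max_{y\in Y}\big(\langle u,y\rangle-\psi(y)\big),\qquad J(\psi)=\int_X\psi^*f+\int_Y\psi\,g .
$$

The function $\psi^*$ is convex and $R$-Lipschitz on $\mathbb R^d$. The functional $J$ is continuous in the uniform norm, and is unchanged when a constant is added to $\psi$.

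Let $\tilde\psi(y)=\max_{u\in X}(\langle u,y\rangle-\psi^*(u))$. Then $\tilde\psi\le\psi$ on $Y$ and $\tilde\psi^*\le\psi^*$ on $X$, so $J(\tilde\psi)\le J(\psi)$. Also, $\tilde\psi$ is Lipschitz with constant $\max_X|u|$. Thus $J$ has a uniformly Lipschitz minimising sequence vanishing at $0$. By the Arzelà–Ascoli theorem it has a minimiser $\psi$. Put $\varphi=\psi^*$.

Suppose that $\varphi$ is differentiable at $u$. Any maximiser in the definition of $\psi^*(u)$ is a subgradient of $\varphi$ at $u$, so the only maximiser is $y_0=\nabla\varphi(u)$. Given $\chi\in C(Y)$, let $y_t$ be a maximiser in the definition of $(\psi+t\chi)^*(u)$. By compactness and the uniqueness of $y_0$, we have $y_t\to y_0$ as $t\to0$. Moreover,

$$
-t\chi(y_0)\le(\psi+t\chi)^*(u)-\psi^*(u)\le-t\chi(y_t).
$$

Minimality of $\psi$ and dominated convergence now give

$$
0=\frac{d}{dt}\Big|_{t=0}J(\psi+t\chi)=\int_Y\chi\,g-\int_X\chi(\nabla\varphi)\,f .
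$$

So $\nabla\varphi$ pushes the measure $f\,du$ forward to $g\,dy$.

**(b) The Jacobian inequality.** Let $u$ be a Lebesgue point of $f$ at which (10) holds. Let $Q$ be the closed unit ball, and fix $\eta>0$. For small $s>0$, (10) shows that $\nabla\varphi$ maps almost every point of $u+sQ$ into

$$
E_s=\nabla\varphi(u)+s\big(H(u)Q+\eta Q\big).
$$

By (a), $\int_{u+sQ}f\le\int_{E_s\cap Y}g$. Divide by $s^d|Q|$, let $s\to0$, and then let $\eta\to0$. Since $g$ is continuous on $Y$, we obtain

$$
f(u)\le g(\nabla\varphi(u))\det H(u).
$$

**(c) Smoothing.** Let $\rho$ be a smooth probability density supported in $Q$. Put $\rho_k=k^d\rho(k\,\cdot)$ and $\varphi^k=\varphi*\rho_k$. Each $\varphi^k$ is smooth, convex and $R$-Lipschitz.

Insert (10) into the formulas $\nabla\varphi^k=(\nabla\varphi)*\rho_k$ and $\partial_i\nabla\varphi^k=(\nabla\varphi)*\partial_i\rho_k$, evaluated at $u$. The remainder in (10) is $o(1/k)$ on $u+Q/k$, while $\|\rho_k\|_1=1$ and $\|\partial_i\rho_k\|_1=O(k)$. Hence $\nabla\varphi^k(u)\to\nabla\varphi(u)$ and $\nabla^2\varphi^k(u)\to H(u)$. Together with (b) and the continuity of $g$, this proves the lemma. ∎
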